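# A short proof of the nonconventional local limit theorems for mixing processes and Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta proved local central limit theorems for sums $\sum_{n\le N}G(X_{q_1(n)},\dots,X_{q_\ell(n)})$ in two settings: mixing processes with nonlinear indices, and Young towers with linear indices. We prove both, under weaker hypotheses, by one second-moment argument. Changing the process at two distant times and applying Cauchy–Schwarz bounds the characteristic function by $C/(Nt^2)$, which suffices for Fourier inversion. No twisted transfer operators are used. The required central limit theorem is also proved.

## 1. The theorem

Let $(X_s)_{s\ge0}$ be random variables with common law $\mu$ in a measurable space $\mathcal X$ carrying a metric $d$. All functions are assumed measurable. For a function $H$ on a power of $\mathcal X$, let $\|H\|$ be its supremum norm plus its Lipschitz constant. Given nonnegative integer sequences $q_1,\dots,q_\ell$ and a function $H$ on $\mathcal X^\ell$, write
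$$H_n=H(X_{q_1(n)},\dots,X_{q_\ell(n)}),\qquad \bar H=\int H\,d\mu^\ell .$$
Fix a real function $G$ on $\mathcal X^\ell$ with $\|G\|<\infty$, and put $S_N=\sum_{n=1}^NG_n$. The letters $c,C$ denote positive constants that may change from line to line.

### Setting A: mixing processes and nonlinear indices

The law of $(X_s,X_{s+v})$ depends only on $v$. There are σ-algebras $\mathcal F_{a,b}$, increasing with the interval $[a,b]$, and $\theta>2$ such that the following hold for all large $r$.

- **(M1)** If $U$ is $\mathcal F_{a,s}$-measurable and $V$ is $\mathcal F_{s+r,b}$-measurable, the law of $(U,V)$ is within $Cr^{-\theta}$ of the product of its marginals in total variation.
- **(M2)** For each $s$ there is an $\mathcal F_{s-r,s+r}$-measurable $X_{s,r}$ with $\mathbb E\,d(X_s,X_{s,r})\le Cr^{-\theta}$.

For some $0\le k<\ell$ and $\alpha\ge1/\theta$, the indices satisfy:

- $q_j(n)=jn$ for $j\le k$;
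- $q_j(n+1)-q_j(n)\ge n^\alpha$ for $j>k$ and large $n$;
- $q_{j+1}(\lfloor\varepsilon n\rfloor)-q_j(n)\to\infty$ for $k<j<\ell$ and every $\varepsilon>0$.

Call $t\ne0$ *resonant* if $e^{\mathrm itG}$ agrees $\mu^\ell$-a.e. with a function of the first $\ell-1$ variables.

### Setting B: Young towers and linear indices

Here $q_j(n)=jn$ for all $j$, and we put $k=\ell$.

Let $(\Delta_0,\nu)$ be a finite measure space with a countable partition $\{\Delta_0^j\}$. Let $f_0$ map each $\Delta_0^j$ bijectively onto $\Delta_0$ (mod 0), nonsingularly in both directions. Let $R=R_j\in\mathbb N$ on $\Delta_0^j$, with $\gcd\{R_j\}=1$. The tower $\Delta=\{(x,i):0\le i<R(x)\}$ carries the lift of $\nu$. The tower map $F$ sends $(x,i)$ to $(x,i+1)$ if $i+1<R(x)$, and to $(f_0x,0)$ otherwise.

The sets $\Delta_0^j\times\{i\}$ are called *cells*, and we assume that they separate orbits. The metric is $d_U(x,y)=\beta^s$, where $\beta\in(0,1)$ is fixed and $s\ge 0$ is the first time at which $F^sx$ and $F^sy$ lie in different cells. We assume that the Jacobian $Jf_0$ and the return time satisfy
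$$\Big|\frac{Jf_0(x)}{Jf_0(y)}-1\Big|\le Cd_U(f_0x,f_0y)\quad(x,y\in\Delta_0^j),\qquad \nu\{x\in\Delta_0:R(x)>n\}\le Cn^{-\theta-1}$$
for some $\theta>2$.

Let $\mu$ be the absolutely continuous invariant probability. The process $(X_s)$ is either of the following:

- the stationary backward Markov chain, for which $X_s\sim\mu$ and $FX_{s+1}=X_s$;
- the forward orbit $X_s=F^sX_0$ with $X_0\sim\mu$.

Fix a periodic point $z$ of period $n_0$ and set
$$G^z(x)=\sum_{i=0}^{n_0-1}G(F^iz,F^{2i}z,\dots,F^{(\ell-1)i}z,F^{\ell i}x).$$
Call $t\neq0$ *resonant* if $e^{\mathrm itG^z}=\lambda\,\chi/(\chi\circ F^{\ell n_0})$ a.e. for a constant $\lambda$ and a Lipschitz function $\chi$, both of modulus one.

### Statement

In either setting, the *non-arithmetic case* means that no $t$ is resonant. The *lattice case* means that $G$ is integer-valued and no $t\in[-\pi,\pi]$ is resonant. Let $\Lambda$ be $\mathbb R$ with Lebesgue measure in the first case, and $\mathbb Z$ with counting measure in the second.

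**Theorem.** *In both settings and both cases, the limit $D^2=\lim N^{-1}\mathbb E(S_N-N\bar G)^2$ exists and is positive. If $g$ is continuous with compact support, or is the indicator of a bounded interval, then*
$$\lim_{N\to\infty}\ \sup_{u\in\Lambda}\Big|\sqrt{2\pi N}\,D\,\mathbb E g(S_N-u)-e^{-\frac{(u-N\bar G)^2}{2ND^2}}\int_\Lambda g\Big|=0 .$$

### Previous results and what is new

Nonconventional central limit theorems are due to Kifer [K] and Kifer–Varadhan [KV]. Hafouta and Kifer proved local theorems for Markov chains under a Doeblin-type condition [HK1] and for chains associated with expanding maps [HK2]. For the conventional case $\ell=1$ on towers, see Gouëzel [G].

The best results I know in Settings A and B are those of Hafouta [H], and I know of no later simplification of their proofs. The Theorem contains all four local limit theorems of [H], as follows.

**Theorems 2.4 and 2.5 of [H]** assume that $G$ is bounded and $\kappa$-Hölder. They require $\phi$-mixing at rate $r^{-\theta_1}$ and $L^2$-approximation at rate $r^{-\theta_2}$, where
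$$\theta_1>\max\big(4,\tfrac3{2\alpha}\big),\qquad \kappa\theta_2>\max\big(2,\tfrac3{2\alpha}\big),$$
with further restrictions when $k>0$. The $\phi$-mixing coefficient dominates the total variation distance in (M1). So Setting A holds with the metric $d^\kappa$ and $\theta=\min(\theta_1,\kappa\theta_2)$. Those theorems also allow any bounded $G$ when $X_s$ is $\mathcal F_{s-r,s+r}$-measurable for a fixed $r$. For that case, use the discrete metric and take $X_s$ as its own approximation.

**Theorems 3.4 and 3.5 of [H]** treat the backward chain in Setting B with exponential tails. They also assume a continuity condition at the periodic orbit and positivity of an auxiliary variance $D_\ell^2$. Their non-arithmetic hypothesis directly excludes resonance. Their lattice hypothesis excludes representations
$$G^z=a+b-b\circ F^{\ell n_0}+q\mathbf k$$
with $a$ constant, $b$ real-valued, $q>1$ and $\mathbf k$ integer-valued. Taking arguments in the equation for a resonant $t\in[-\pi,\pi]$ would give such a representation with $q=2\pi/|t|$.

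The main novelty here is the proof. For towers, [H] uses a Bernoulli coding, complex projective cones, a random complex Ruelle–Perron–Frobenius theorem, quasi-compactness, and concentration inequalities for product towers. For nonlinear indices it uses separate conditioning arguments. We replace these by Lemma 4 below, which handles small and large frequencies together.

The same proof weakens the mixing rates, allows polynomial tails and forward orbits, and removes the variance and extra continuity assumptions. Beyond textbook facts, it uses only Young's theorems on the invariant density and decay of correlations, stated in §5.1.

**Credit for ideas.** Lemma 4 is a Fourier variant of the two-step exchangeable-pair smoothing of Röllin and Ross [RR, §3]. The use of the times $q_\ell(n)$ with $n$ near $N$ comes from [HK1]. Lemma 6 is a Livšic-type argument, and the increments it uses resemble the hexagon balances of Dolgopyat and Sarig [DS]. Section 6 follows the variance count of [KV] and Bolthausen's version [B] of Stein's method. Stein's method was applied to mixing nonconventional sums in [H2].

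## 2. Reduction to two propositions

Write $\varphi_N(t)=\mathbb Ee^{\mathrm itS_N}$. We prove the following in both settings.

**Proposition 1.** *If $[-t_0,t_0]$ contains no resonant number, then $|\varphi_N(t)|\le C/(Nt^2)$ for $0<|t|\le t_0$.*

**Proposition 2.** *The limit $D^2\ge0$ exists, and $(S_N-N\bar G)/\sqrt N$ converges in law to $\mathcal N(0,D^2)$.*

*Proof of the Theorem.* Let $\Phi_N$ be the characteristic function of $(S_N-N\bar G)/\sqrt N$. The propositions give
$$\Phi_N(\lambda)\to e^{-D^2\lambda^2/2},\qquad |\Phi_N(\lambda)|\le\min(1,C\lambda^{-2})\quad\text{for }|\lambda|\le t_0\sqrt N .$$
Thus $e^{-D^2\lambda^2/2}\le C\lambda^{-2}$ for all $\lambda\neq0$, which forces $D>0$.

Suppose that $g(x)=\frac1{2\pi}\int_{-t_0}^{t_0}\hat g(t)e^{\mathrm itx}dt$ for $x\in\Lambda$, where $\hat g$ is continuous and $\hat g(0)=\int_\Lambda g$. With $v=(u-N\bar G)/\sqrt N$,
$$\sqrt N\,\mathbb Eg(S_N-u)=\frac1{2\pi}\int_{|\lambda|\le t_0\sqrt N}\hat g(\lambda/\sqrt N)\,\Phi_N(\lambda)\,e^{-\mathrm i\lambda v}\,d\lambda .$$
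By dominated convergence, this equals $\hat g(0)e^{-v^2/(2D^2)}/(D\sqrt{2\pi})+o(1)$, uniformly in $v$.

In the lattice case, take $t_0=\pi$ and $\hat g(t)=\sum_{x\in\mathbb Z}g(x)e^{-\mathrm itx}$. This finishes that case.

In the non-arithmetic case $t_0$ is arbitrary. So the conclusion holds for all continuous integrable $g$ with compactly supported Fourier transform. The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close, for example Selberg's functions [V]. The conclusion follows for intervals, hence for step functions, and hence for compactly supported continuous functions. ∎

## 3. Decoupling and the main inequality

This section and §6 use only stationarity of pairs, (M1), (M2) and the hypotheses on the indices. We verify (M1) and (M2) for towers in §5.1.

The indices have three immediate properties.

- **(Q1)** Each integer equals $q_j(m)$ for boundedly many pairs $(j,m)$, since each $q_j$ is eventually strictly increasing.
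- **(Q2)** If $i<j$, $j>k$ and $\varepsilon>0$, then $q_j(\lfloor\varepsilon N\rfloor)-\max_{m\le N}q_i(m)\to\infty$. For $i\le k$ this holds because $q_j(n)/n\to\infty$. For $i>k$, iterate the hypothesis.
- **(Q3)** $q_{j+1}(n)-q_j(n)\ge n/2$ for large $n$. For $j\ge k$, use (Q2) with $\varepsilon=1/2$ and strict monotonicity.

**Lemma 3.** *Let $A,B$ be disjoint finite sets of times at distance $r$. For $s$ in either set, let $r_s$ be its distance from the other set. Let $H$ be a bounded function of $(x_s)_{s\in A\cup B}$ with Lipschitz constant $K_s$ in $x_s$. If $X'$ is an independent copy of $X$, then*
$$|\mathbb EH(X_A,X_B)-\mathbb EH(X'_A,X_B)|\le C|A|\,\|H\|_\infty r^{-\theta}+C\sum_sK_sr_s^{-\theta}.$$

*Proof.* We may assume $r$ is large. In both expectations, replace the variable at time $s$ by its approximation of radius $\lfloor r_s/3\rfloor$. By (M2), this costs at most the last term.

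List $A\cup B$ in increasing order and split it into maximal runs from the same set. There are at most $2|A|+1$ runs. For $s\in A$ and $s'\in B$ we have $r_s,r_{s'}\le|s-s'|$. So the approximation windows of consecutive runs are separated by at least $r/3$.

Apply (M1) at each gap. In both expectations, the joint law of the approximated runs is within $C|A|r^{-\theta}$ of the product of their laws. ∎

Put $A_n=\{q_1(n),\dots,q_\ell(n)\}$ and $\rho(n,m)=\operatorname{dist}(A_n,A_m)$. Lemma 3 gives
$$|\operatorname{Cov}(H_n,H_m)|\le C\|H\|^2(1+\rho(n,m))^{-\theta}.$$
By (Q1), $\rho(n,\cdot)$ takes each value a bounded number of times. Therefore
$$\sum_{m:\ \rho(n,m)\ge r}|\operatorname{Cov}(H_n,H_m)|\le C\|H\|^2(1+r)^{1-\theta}\qquad(r\ge0).\tag{1}$$
Separating the times in $A_n$ one at a time and using (Q3) gives
$$|\mathbb EH_n-\bar H|\le C\|H\|n^{-\theta}.\tag{2}$$

In proving Proposition 1 we may assume that $N$ is large and $N^{-1/2}\le|t|\le t_0$. Constants may depend on $t_0$, but not on $t$ or $N$. Put $\eta=1/(8\ell)$ and define the integer intervals
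$$I=[(1-4\eta)N,\,(1-3\eta)N],\qquad J=[(1-2\eta)N,\,(1-\eta)N].$$

**Lemma 4.** *Suppose that $Y:\mathcal X^\ell\to\mathbb C$, which may depend on $t$, satisfies $\|Y\|=O(1)$ and*
$$\begin{aligned}\mathbb E[Y_ne^{\mathrm itS_N}]&=O(1/N)&&(n\in I\cup J),\\ \mathbb E[Y_nY_me^{\mathrm itS_N}]&=O(1/N)&&(n\in I,\ m\in J).\end{aligned}\tag{3}$$
*Then $|\bar Y|^2\,|\varphi_N(t)|=O(1/N)$.*

*Proof.* Let $U$ and $V$ be the averages of $Y_n$ over $I$ and $J$. By (1) and (2), $U-\bar Y$ and $V-\bar Y$ have $L^2$ norms $O(N^{-1/2})$. Multiply the identity
$$\bar Y^2=(U-\bar Y)(V-\bar Y)-UV+\bar Y(U+V)$$
by $e^{\mathrm itS_N}$ and take expectations. The first term is $O(1/N)$ by Cauchy–Schwarz, and the others are $O(1/N)$ by (3). ∎

It remains to find such a $Y$ with $|\bar Y|\ge c|t|$. In both settings we build it from $(1-e^{\mathrm it\delta})/t$, where $\delta$ is the effect on the sum of a local change in the process. As a function of $\delta$, this expression is 1-Lipschitz and has modulus at most $|\delta|$. This gives $\|Y\|=O(1)$ uniformly in $t$.

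## 4. Proposition 1 in Setting A

Here the local change resamples the last variable. For $y\in\mathcal X^{\ell-1}$, put
$$\delta(y,x,x')=G(y,x')-G(y,x),\qquad Y(y,x)=\int\frac{1-e^{\mathrm it\delta(y,x,x')}}t\,d\mu(x').$$
Then $\operatorname{Re}\bar Y=t\,\Gamma(t)$, where
$$\Gamma(t)=\int\frac{1-\cos t\delta}{t^2}\,d\mu^{\ell+1},\qquad \Gamma(0)=\frac12\int\delta^2\,d\mu^{\ell+1}.$$
The function $\Gamma$ is continuous. If $t\ne0$ and $\Gamma(t)=0$, then $e^{\mathrm itG(y,x)}=e^{\mathrm itG(y,x')}$ a.e., so $t$ is resonant by Fubini. Hence $\Gamma(t)>0$ for $0<|t|\le t_0$. In particular $\delta$ is not a.e. zero, so $\Gamma(0)>0$ too. By compactness, $|\bar Y|\ge c|t|$.

To check (3), let $n\in I\cup J$ and $s=q_\ell(n)$. Since $n\ge N/2$, the growth hypothesis and (Q2) give, for all $m\le N$ and $j<\ell$,
$$|s-q_\ell(m)|\ge cN^\alpha|n-m|,\qquad s-q_j(m)\ge s-q_\ell(\lfloor N/4\rfloor)\ge cN^{1+\alpha}.$$
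So in either integrand of (3), $X_s$ occurs only as the last argument of the factor $Y_ne^{\mathrm itG_n}$. Moreover,
$$Y(y,x)e^{\mathrm itG(y,x)}=\frac1t\Big(e^{\mathrm itG(y,x)}-\int e^{\mathrm itG(y,x')}d\mu(x')\Big)$$
has integral zero in $x$. Both expectations in (3) therefore vanish when $X_s$ is replaced by an independent copy.

The integrands are bounded, and by (Q1) they have Lipschitz constant $O(1)$ in each variable. By Lemma 3 with $A=\{s\}$, the replacement costs at most
$$C\sum_{v\ge1}(vN^\alpha)^{-\theta}+CN\cdot N^{-(1+\alpha)\theta}\le CN^{-\alpha\theta}\le C/N .$$
This proves (3), and Lemma 4 gives Proposition 1. ∎

## 5. Proposition 1 in Setting B

### 5.1 Coding and mixing

We use two theorems of Young ([Y1, Lemma 2] and [Y2, Theorems 1 and 3]).

- **(T1)** $\mu=h\nu$, where $\log h$ is bounded and $d_U$-Lipschitz.
- **(T2)** For $d_U$-Lipschitz $v$ and bounded $w$,
$$\Big|\int v\cdot w\circ F^n\,d\mu-\int v\,d\mu\int w\,d\mu\Big|\le Cn^{-\theta}\|v\|\,\|w\|_\infty .$$

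The metric in [Y2] counts only returns to the base and is larger than $d_U$, so its correlation bound includes (T2). The constant is uniform by the uniform boundedness principle. The $d_U$-regularity in (T1) also follows from [Y2] by iterating $h(x)=\sum_{f_0y=x}h(y)/Jf_0(y)$ on the base, since $h$ is constant along columns.

The probability of the backward step from $Fx$ to $x$ is
$$p(x)=\frac{h(x)}{h(Fx)\,JF(x)}.$$
By (T1) and the distortion hypothesis, $\log p$ is $d_U$-Lipschitz on each cell, with a common constant.

Itineraries embed $\Delta$ isometrically in a one-sided Markov shift $\Sigma^+$ whose letters are the cells. Every admissible cylinder has positive measure. So the image is dense, and $G$ and $p$ extend by continuity. Since $\gcd\{R_j\}=1$, any two letters are joined by admissible paths of every sufficiently large length.

From now on let $\mathcal X$ be the corresponding two-sided shift, with shift map $\sigma$. Write $\mu$ also for the invariant extension of the measure, which has full support. Functions on $\Sigma^+$ are regarded as functions of the nonnegative coordinates. Give $\mathcal X$ the metric
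$$d(x,x')=\beta^{s/2},\qquad s=\min\{|i|:x_i\ne x'_i\},$$
for which $G$ is still Lipschitz.

On the probability space $(\mathcal X,\mu)$, put $X_s(x)=T^sx$. Here $T=\sigma^{-1}$ for the backward chain and $T=\sigma$ for the forward orbit. This leaves the law of $S_N$ unchanged. Let $\mathcal F_{a,b}$ be generated by the zeroth letters of $T^ax,\dots,T^bx$. Stationarity is clear, and (M2) follows by choosing one point in each cylinder on $[-r,r]$.

Condition (M1) is symmetric under time reversal. So it suffices to show that
$$\sum_E\mu(E)\,\|F_*^{s+r}\mu_E-\mu\|_{TV}\le Cr^{-\theta},$$
where $E$ runs over the cylinders $[a_0,\dots,a_s]$ and $\mu_E=\mu(\cdot\,|E)$.

Let $n_E\ge1$ be the time the cell $a_s$ takes to return to the base. By the tail bound, the cylinders with $n_E>r/2$ have total measure $O(r^{-\theta})$. For any cylinder $E$, the map $F^{s+n_E}$ sends $E$ bijectively onto $\Delta_0$. It carries $\mu_E$ to $v\mu$, where $v=0$ off $\Delta_0$ and
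$$v(F^{s+n_E}x)=\mu(E)^{-1}\prod_{0\le i<s+n_E}p(F^ix)\qquad(x\in E).$$
Each backward step contracts $d_U$ by $\beta$, so $\log v$ has Lipschitz constant $O(1)$ on $\Delta_0$. As $\int v\,d\mu=1$, it follows that $\|v\|=O(1)$. When $n_E\le r/2$, (T2) now gives $\|F_*^{s+r}\mu_E-\mu\|_{TV}=O(r^{-\theta})$. This proves (M1).

### 5.2 Swapping two words

Take two admissible words indexed by $[-M,M]$ that have the same first letter and the same last letter. The associated *swap* $\tau:\mathcal X\to\mathcal X$ exchanges these words when either occupies the positions $[-M,M]$, and fixes all other sequences.

With $\mathbf T=T\times T^2\times\dots\times T^\ell$ and $y\in\mathcal X^{\ell-1}$, define
$$\delta(y,x)=\sum_{i\in\mathbb Z}\big[G(\mathbf T^i(y,\tau x))-G(\mathbf T^i(y,x))\big],$$
$$\log\psi(x)=\frac12\sum_{i\in\mathbb Z}\big[\log p(\sigma^i\tau x)-\log p(\sigma^ix)\big].$$
The function $\delta$ is the same for $T=\sigma$ and $T=\sigma^{-1}$.

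**Lemma 5.** *The functions $\delta$ and $\log\psi$ are bounded and Lipschitz, and the measure $\psi\mu$ is $\tau$-invariant.*

*Proof.* Constants may depend on $\tau$. The $i$-th term of $\delta$ is $O(\beta^{\ell|i|})$. If two arguments agree on the coordinates in $(-s,s)$, with $s>M$, they still do so after the swap. Their $i$-th terms then differ by $O(\beta^{s-\ell|i|})$ for $\ell|i|\le s/2$. Using the first bound for the remaining terms gives a total difference of $O(\beta^{s/2})$.

The same estimates, with $1$ in place of $\ell$, apply to $\log\psi$. They compare values of $\log p$ within one cell, except in the first bound for $|i|<M$. Those terms either vanish or involve only the finitely many cells in the two words, where $\log p$ is bounded.

For invariance, note that the terms of $\log\psi$ with $i\ge M$ vanish. For $L\ge M$, define $\psi^{(L)}$ by keeping only the terms with $-L\le i<M$. Given $(x_i)_{i\ge M}$, the block $(x_{-L},\dots,x_{M-1})$ has probability $\prod_{-L\le i<M}p(\sigma^ix)$. Multiplying by $\psi^{(L)}$ gives the weight
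$$\prod_{-L\le i<M}\sqrt{p(\sigma^ix)\,p(\sigma^i\tau x)},$$
which is unchanged by $\tau$. Hence $\int\psi^{(L)}(f-f\circ\tau)\,d\mu=0$ for every cylinder indicator $f$ and all large $L$. Let $L\to\infty$. ∎

**Lemma 6.** *If $t\ne0$ is not resonant, then $e^{\mathrm it\delta}\not\equiv1$ for some swap.*

*Proof.* Suppose that $e^{\mathrm it\delta}\equiv1$ for every swap. Regard $z$ as a two-sided periodic sequence and put $P=\ell n_0$. Any two sequences $x,x'$ that differ in finitely many places are related by a swap. Taking $y=(z,\dots,z)$ and grouping the terms of $\delta$ in blocks of $n_0$, we get
$$\exp\Big(\mathrm it\sum_{j\in\mathbb Z}\big[G^z(\sigma^{Pj}x')-G^z(\sigma^{Pj}x)\big]\Big)=1.\tag{4}$$

Given $x\in\Sigma^+$, use a connecting path to extend it to $\hat x\in\mathcal X$ with $\hat x_i=z_i$ for all sufficiently negative $i$. Put
$$\chi(x)=\exp\Big(-\mathrm it\sum_{j<0}\big[G^z(\sigma^{Pj}\hat x)-G^z(z)\big]\Big).$$
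The series converges geometrically. By (4), $\chi(x)$ does not depend on the extension.

Two points $x,x'$ with the same first letter can be given the same past. Their $j$-th terms then differ by $O(\beta^{P|j|}d_U(x,x'))$, so $\chi$ is $d_U$-Lipschitz. Finally, $\sigma^P\hat x$ is an allowed extension of $F^Px$, which gives
$$e^{\mathrm itG^z(x)}=e^{\mathrm itG^z(z)}\,\chi(x)/\chi(F^Px).$$
Thus $t$ is resonant. ∎

### 5.3 Applying the main inequality

Fix a swap $\tau$ and put
$$Y(y,x)=\psi(x)\,\frac{1-e^{\mathrm it\delta(y,x)}}t .$$
By Lemma 5, $\|Y\|=O(1)$. For $n\in I\cup J$, let $\tau_n=T^{-\ell n}\tau T^{\ell n}$ be the swap performed at time $\ell n$. Lemma 5 and stationarity give
$$\mathbb E\big[\psi(X_{\ell n})(f-f\circ\tau_n)\big]=0\quad\text{for every bounded }f.\tag{5}$$

The map $\tau_n$ moves $X_s$ by $O(\beta^{|s-\ell n|/2})$. For $j<\ell$ and $m\le N$ we have $\ell n-jm\ge N/2$. So the first $\ell-1$ arguments of every summand $G_m$ move by $O(e^{-cN})$. The last argument becomes $T^{\ell(m-n)}\tau X_{\ell n}$. Up to $O(e^{-cN})$, the change in $G_m$ is therefore the term $i=m-n$ of the series for $\delta_n=\delta(X_n,\dots,X_{\ell n})$. All terms with $|i|<\eta N$ occur in this way, so
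$$S_N\circ\tau_n=S_N+\delta_n+O(e^{-cN}).$$
If $n\in I$ and $m\in J$, then all times in $A_m$ are at distance at least $cN$ from $\ell n$, so
$$Y_m\circ\tau_n=Y_m+O(e^{-cN}).$$

Taking $f=e^{\mathrm itS_N}$ and $f=Y_me^{\mathrm itS_N}$ in (5) now gives
$$t\,\mathbb E[Y_ne^{\mathrm itS_N}]=O(e^{-cN}),\qquad t\,\mathbb E[Y_nY_me^{\mathrm itS_N}]=O(e^{-cN}).$$
Since $|t|\ge N^{-1/2}$, this proves (3).

As in §4, $\operatorname{Re}\bar Y=t\,\Gamma_\tau(t)$ for the continuous function
$$\Gamma_\tau(t)=\int\psi\,\frac{1-\cos t\delta}{t^2}\,d\mu^\ell,\qquad\Gamma_\tau(0)=\frac12\int\psi\,\delta^2\,d\mu^\ell .$$
Here $\psi>0$, $\delta$ is continuous, and $\mu^\ell$ has full support. By Lemma 6, each $t$ with $0<|t|\le t_0$ has a swap with $\Gamma_\tau(t)>0$. Any such swap also has $\Gamma_\tau(0)>0$. By compactness, there are finitely many swaps with $\max_\tau\Gamma_\tau\ge c$ on $[-t_0,t_0]$. For each $t$, apply Lemma 4 to the swap attaining this maximum. This proves Proposition 1. ∎

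## 6. Proof of Proposition 2

By (2), $\mathbb ES_N=N\bar G+O(1)$, so we may centre at $\mathbb ES_N$.

**The variance.** Fix $\varepsilon>0$ and $r\ge0$. In the sum
$$N^{-1}\operatorname{Var}S_N=N^{-1}\sum_{n,m\le N}\operatorname{Cov}(G_n,G_m),$$
keep only the pairs with $n,m>\varepsilon N$ and $\rho(n,m)\le r$. By (1), the error is $O(\varepsilon+(1+r)^{1-\theta})$, uniformly in $N$. It therefore suffices to prove that the restricted sum converges.

On the square $(\varepsilon N,N]^2$, the growth hypothesis and (Q2) show that $|q_i(n)-q_j(m)|\to\infty$ uniformly, unless $i,j\le k$ or $(i,n)=(j,m)$. So for large $N$, the retained pairs are exactly the integer points of the square on finitely many lines:
$$n=m,\qquad\text{or}\qquad in-jm=v\quad(i,j\le k,\ v\in\mathbb Z,\ |v|\le r).$$
For large $N$, distinct lines do not meet in the square. The number of retained points on each line, divided by $N$, converges.

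Along one line, each distance $|q_i(n)-q_j(m)|$ is either constant or tends to infinity uniformly. By (Q3), the $2\ell$ times thus form singletons and pairs with fixed gaps, and these clusters move apart. By Lemma 3, we may treat the clusters as independent at a cost of $o(1)$. Each cluster has a fixed law, by stationarity of pairs. Hence $\operatorname{Cov}(G_n,G_m)$ converges uniformly to a constant along each line. This proves that $D^2$ exists.

**The normal limit.** Choose $a$ with $1/(2\theta)<a<1/4$, and put $r=N^a$. With all indices in $[1,N]$, set
$$Z_n=\frac{G_n-\mathbb EG_n}{\sqrt N},\qquad W=\sum_nZ_n,\qquad W_n=\sum_{m:\ \rho(n,m)\le r}Z_m,\qquad Q=\sum_nZ_nW_n .$$
By (1), $\mathbb EQ=\operatorname{Var}W+O(r^{1-\theta})\to D^2$.

The sum $Q$ consists of $O(Nr)$ products $Z_nZ_m$, each of size $O(1/N)$. For a given product, only $O(r^2)$ products involve a time within distance $r$ of its times. By Lemma 3, its covariance with each remaining product is $O(N^{-2}r^{-\theta})$. Therefore
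$$\operatorname{Var}Q=O(r^3/N+r^{2-\theta})\to0,$$
and $Q\to D^2$ in $L^2$.

Let $f_N(\lambda)=\mathbb Ee^{\mathrm i\lambda W}$, with $\lambda$ in a bounded interval. We have $W_n=O(r/\sqrt N)$ and
$$e^{\mathrm i\lambda W}=e^{\mathrm i\lambda(W-W_n)}+\mathrm i\lambda W_ne^{\mathrm i\lambda W}+O(W_n^2).$$
Multiplying by $\mathrm iZ_n$, summing over $n$ and taking expectations gives
$$f_N'(\lambda)=\mathrm i\sum_n\mathbb E\big[Z_ne^{\mathrm i\lambda(W-W_n)}\big]-\lambda\,\mathbb E\big[Qe^{\mathrm i\lambda W}\big]+O(r^2/\sqrt N).$$

Apply Lemma 3 with $A=A_n$ to the $n$-th term of the first sum. The decoupled expectation is zero. The supremum norm and the Lipschitz constants at times in $A_n$ are $O(N^{-1/2})$. The other times are at distance greater than $r$ from $A_n$, and their Lipschitz constants are $O(1/N)$. So the first sum is
$$O\big(\sqrt N\,r^{-\theta}+r^{1-\theta}\big)=o(1).$$

Thus $f_N'(\lambda)=-D^2\lambda f_N(\lambda)+o(1)$, locally uniformly in $\lambda$. Equivalently, the derivative of $e^{D^2\lambda^2/2}f_N(\lambda)$ tends to zero locally uniformly. Since $f_N(0)=1$, we get $f_N(\lambda)\to e^{-D^2\lambda^2/2}$. This proves Proposition 2 and completes the proof of the Theorem. ∎
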